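\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gU}{\mathfrak U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\WS}{$(\mathsf{WS})$}
\DeclareMathOperator{\Ad}{Ad}
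\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of Marshall's upper bound for Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marshall's theorem that Hecke--Maass forms beat the local sup norm bound by a power on quasi-split semisimple groups, other than those isogenous to products of odd special unitary groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sup norms of arithmetic eigenfunctions}

Let $Y$ be a locally symmetric space of noncompact type, of dimension $n$ and rank $r$. Suppose that $\psi$ is an $L^2$-normalized joint eigenfunction of the invariant differential operators on $Y$, with Laplace eigenvalue $t^2$. By an argument that uses only the local geometry of $Y$, Sarnak \cite{Sa} showed that
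\begin{equation}
\label{local}
\| \psi|_\Omega \|_\infty \ll (1+t)^{(n-r)/2}
\end{equation}
for compact $\Omega \subset Y$. For compact $Y$ and regular tempered spectral parameters, Lutsko \cite{Lut} improves this by a power of $\log t$.

If $Y$ is a congruence quotient and $\psi$ is also a Hecke eigenfunction, one hopes to save a power of $t$. Iwaniec and Sarnak \cite{IS} did this for arithmetic surfaces by the amplification method. In higher rank, it was done for $Sp_4$ by Blomer and Pohl \cite{BP}, for $SL_3$ by Holowinsky, Nowland, Ricotta, and Royer \cite{HNRR}, and for $PGL_n$ by Blomer and Maga \cite{BlM}; see \cite{BHMM} for a non-spherical version of the last result. Marshall \cite{Ma} proved a theorem that covers nearly all quasi-split groups at once.

As far as we know, the proof in \cite{Ma} is the only one in this generality. It rests on an effective elimination theory, a count of points on congruence flag varieties, and an inequality for cocharacters whose proof combines work of Benoist and Kobayashi \cite{BK} with a case-by-case check, partly by computer. The purpose of this paper is to prove the same theorem without these tools.

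\subsection{Statement of results}

We begin with the case that is easiest to compare with (\ref{local}).

\begin{theorem}[Marshall]
\label{simplemain}
Let $G$ be a connected semisimple group over a totally real field. Suppose that $G$ is compact at all infinite places but one, where it is $\R$-almost simple, quasi-split, and not isogenous to any $SU(k+1,k)$. Then there is $\delta > 0$ such that every $L^2$-normalized Hecke--Maass form $\psi$ on an associated congruence quotient $Y$ satisfies $\| \psi|_\Omega \|_\infty \ll_\Omega (1+t)^{(n-r)/2 - \delta}$ for compact $\Omega \subset Y$.
\end{theorem}

For the general statement, let $F$ be a number field with a real place $v_0$, and let $G/F$ be connected and semisimple. As in \cite{Ma}, we impose the following hypothesis.

\medskip
\noindent
\WS: The real group $G_{v_0}$ is quasi-split, and its Lie algebra is not a direct sum of algebras of the form $\mathfrak{su}(k+1,k)$.
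\medskip

\noindent
For a spectral parameter $\lambda$, let $\lambda_0$ be its component at $v_0$, let $\lambda_{0,i}$ be the components of $\lambda_0$ in the $\R$-simple factors of $\Lie G_{v_0}$, and put
\[
\Lambda(\lambda) = 1 + \min_i \| \lambda_{0,i} \|.
\]
One calls $\lambda_0$ $(A,\sigma)$-balanced if $\| \lambda_{0,i} \| \le A \| \lambda_{0,j} \|^\sigma$ whenever $i \neq j$. The quotient $Y$ and the density $D(\lambda)$ below are defined in Section \ref{secnot}.

\begin{theorem}[Marshall]
\label{main}
Assume \WS. There is $\delta_0 = \delta_0(G) > 0$ such that, for any congruence quotient $Y$ associated to $G$, any compact $\Omega \subset Y$, and any Hecke--Maass form $\psi$ on $Y$ with $\| \psi \|_2 = 1$ and spectral parameter $\lambda$,
\begin{equation}
\label{mainbd}
\| \psi|_\Omega \|_\infty \ll_\Omega D(\lambda)^{1/2} \Lambda(\lambda)^{-\delta_0}.
\end{equation}
In particular, if $\lambda_0$ is $(A,\sigma)$-balanced and $\delta = \delta_0 / \max(1,\sigma)$, then
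\[
\| \psi|_\Omega \|_\infty \ll_{\Omega, A, \sigma} D(\lambda)^{1/2} (1 + \| \lambda_0 \|)^{-\delta}.
\]
\end{theorem}

The second assertion is the main theorem of \cite{Ma}. It follows from (\ref{mainbd}) because a balanced parameter has $1 + \| \lambda_0 \| \ll_A \Lambda(\lambda)^{\max(1,\sigma)}$. Theorem \ref{simplemain} follows too, as in its setting $\Lambda(\lambda) \asymp 1+t$ and $D(\lambda) \ll (1+t)^{n-r}$.

\subsection{Structure of the paper}

The plan of the proof is Marshall's. To bound $\psi(x)$, one shows that the rational elements in the support of the amplifier which almost fix $x$ lie in a subgroup $L$, discards the primes that are bad for $L$, and counts locally at the others. Section \ref{secamp} carries this out, using four propositions that are proved afterwards. The simplification lies in their proofs.

\begin{itemize}

\item {\bf Diophantine approximation (\S\ref{secdio}):} The point $x$ determines a quadratic form on $\Lie G$. We apply Dirichlet's theorem once to this form, and let $L$ be the stabilizer of the resulting integral form $Q$. No field extension is needed. Exchanging the form attached to $x$ for an arithmetic one is an idea of Blomer and Maga \cite{BlM}, who do it for $PGL_n$ by solving linear equations.

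\item {\bf Counting cosets (\S\ref{seccount}):} A single determinant built from $Q$ and the Killing form detects the primes at which $L^0$ has bad reduction. At all other primes, the count is read off from the Cartan decomposition of $L^0$.

\item {\bf Constructing an amplifier (\S\ref{sechecke}):} Like \cite{Ma}, we use the power sums of Silberman and Venkatesh \cite{SV}. One power sum at each place is enough, and the Lusztig--Kato formula gives its expansion in double cosets.

\item {\bf The cocharacter inequality (\S\ref{secsmall}):} The representation of highest weight $4\rho$ has a vector fixed by the maximal compact subgroup, and its character is a product over the roots. These two facts give the inequality. A short argument with simple roots then isolates the odd unitary groups.

\end{itemize}

We use no result of \cite{Ma} or \cite{BK}. Beyond textbook material, we quote the Blomer--Pohl bound (\ref{BP}) for spherical functions, which \cite{Ma} also quotes, the Lusztig--Kato formula (\ref{LK}), and the standard facts on reductive group schemes listed in Section \ref{secschemes}.

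\subsection{The role of condition \WS}

Write $H$ for the complexification of a maximal connected compact subgroup of $G_{v_0}$. The double coset of a cocharacter $\xi$ of $H$, at a prime of norm $q$, contains about $q^{2\| \xi \|}$ single cosets, of which about $q^{2\| \xi \|_H}$ meet $H$. Its typical eigenvalue has size $q^{\| \xi \|}$. The diagonal terms of the amplifier therefore call for $2 \| \xi \|_H \le \| \xi \|$, and the off-diagonal terms call for strict inequality when $\xi$ is generic. Condition \WS\ is used only to prove these two statements. The first is due to Benoist and Kobayashi \cite{BK} and the second to Marshall \cite{Ma}; our contribution is the proof. See \cite{Mae} for more on strict inequalities of this kind, and \cite{dFS} for an amplifier that handles a subgroup violating the inequality.

\section{Notation}
\label{secnot}

Implied constants may depend on $G$, $Y$, and $\Omega$, but not on $\psi$, the point $x$, the length $N$ of the amplifier, or a varying place $v$. The exponents $\kappa$, $M$, and $\delta_0$ depend only on $G/F$ and $v_0$.

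\subsection{Algebraic groups}

We regard $F$ as a subfield of $\R$ by means of $v_0$, and the symbols $G(\R)$, $G_\C$, etc.\ refer to this embedding. Let $\cO$ be the ring of integers of $F$. A finite place $v$ has local ring $\cO_v$, uniformizer $\varpi_v$, and residue field $k_v$ of order $q_v$. Fix an $F$-basis of $\g = \Lie G$ with structure constants in $\cO$, and use it to view $\Ad(g)$ and $\ad(Z)$ as matrices.

Fix a maximal $F$-torus $T < G$ and a system of positive roots for $T_\C$. Let $X_* = X_*(T_\C)$, and let $W$ be the Weyl group. If $\xi$ is a cocharacter of a connected reductive group $L$, let $\| \xi \|_L \in \frac12 \Z$ be half the sum of its positive weights on $\Lie L$, counted with multiplicity. We abbreviate $\| \xi \|_G$ to $\| \xi \|$. Thus $\| \mu \| = \frac12 \sum_{\alpha > 0} | \langle \alpha, \mu \rangle |$ for $\mu \in X_*$.

\subsection{Adelic groups}

Let $G_\infty^0$ be the identity component of $G(F_\infty)$, let $K_\infty$ be a maximal compact subgroup of it, and let $K_f < G(\A_f)$ be compact and open. The associated congruence quotient is $Y = G(F) \backslash G(\A) / K_\infty K_f$. Let $K_0 < G(\R)$ be the factor of $K_\infty$ at $v_0$, and $H < G_\C$ its complexification.

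Choose a finite set of places $S$, containing the infinite ones, so large that the following hold. Over the $S$-integers, $G$ extends to a semisimple group scheme $\gG$ whose Lie algebra is spanned by our basis, and $T$ extends to a maximal torus $\gT$. We have $K_f = K_S \prod_{v \notin S} K_v$ with $K_v = \gG(\cO_v)$. Finally, $\Omega$ is contained in the image of a compact subset of $\prod_{v \in S} G(F_v)$, which we also call $\Omega$.

We give $K_f$ and each $K_v$ volume one. We write $\pi$ for the right regular representation on $L^2(G(F) \backslash G(\A))$, and put $f^*(g) = \overline{f(g^{-1})}$.

\subsection{Hecke algebras}

For $v \notin S$, let $\cH_v$ be the spherical Hecke algebra of $(G(F_v), K_v)$. Its elements are viewed as bi-$K_f$-invariant functions on $G(\A_f)$, and their products are convolutions. Let $\cP$ be the set of $v \notin S$ at which $T$ splits, and let $\cP_N = \{ v \in \cP : N/2 < q_v \le N \}$. By Chebotarev's theorem, $\# \cP_N \asymp N / \log N$ for large $N$.

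For each $v \in \cP$, fix an embedding of fields $F_v \to \C$ over $F$. It identifies the cocharacters of $T$ over $F_v$ with $X_*$. The functions
\[
\tau(v,\mu) = q_v^{-\| \mu \|} 1_{K_v \mu(\varpi_v) K_v},
\]
with $\mu \in X_*$ dominant, form a basis of $\cH_v$. Let $\cH_v^{\le \kappa}$ be the span of those with $\| \mu \| \le \kappa$.

Let $\cE \subset X_*$ be the set of $\mu$ that are $G(\C)$-conjugate to a cocharacter $\xi$ of $H$ with $2 \| \xi \|_H = \| \xi \|$. Put $\eta(\mu) = 0$ if $\mu \in \cE$, and $\eta(\mu) = 1/2$ otherwise. We measure elements of $\cH_v$ by the norm
\[
m_v \Big( \sum_\mu c_\mu \tau(v,\mu) \Big) = \sum_\mu |c_\mu| \, q_v^{-\eta(\mu)}.
\]
As $\cE$ is stable under $W$ and $-1$, we have $m_v(f^*) = m_v(f)$.

\subsection{Spherical functions}

Let $\ga$ be a Cartan subspace for $(G_\infty^0, K_\infty)$, with the Killing norm. Let $W_\R$ be its Weyl group, and $\Delta_\R^+$ a system of positive restricted roots with multiplicities $m(\alpha)$. For $\nu \in \ga^*_\C$ set
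\[
D(\nu) = \prod_{\alpha \in \Delta_\R^+} (1 + | \langle \alpha, \nu \rangle |)^{m(\alpha)}.
\]
Let $\varphi_\nu$ be the spherical function, normalized so that $\ga^*$ is the tempered axis. We refer to \cite[Ch.~IV]{He} for the Paley--Wiener theorem and inversion formula for the transform $\widehat{k}(\nu) = \int k \varphi_\nu$. The Plancherel density is $O(D(\nu))$, by the Gindikin--Karpelevich formula.

Blomer and Pohl \cite[Thm.~2]{BP} prove that, for $\nu \in \ga^*$ and $Z$ in a bounded subset of $\ga$,
\begin{equation}
\label{BP}
\varphi_\nu(\exp Z) \ll \prod_j (1 + \| \nu_j \| \| Z_j \|)^{-1/2},
\end{equation}
where $j$ indexes the simple factors of $\Lie G_\infty^0$. If $g \in K_\infty \exp(Z) K_\infty$, we let $d(g)$ be the norm of the component of $Z$ at $v_0$.

\subsection{Maass forms}

A Hecke--Maass form is a function $\psi \in L^2(Y)$ that is an eigenfunction of the invariant differential operators, and of $\cH_v$ for all $v$ outside a fixed finite set, which we include in $S$. We write $f(\psi)$ for the eigenvalue of $f \in \cH_v$. The spectral parameter $\lambda \in \ga^*_\C$ of $\psi$ satisfies $\pi(k) \psi = \widehat{k}(\lambda) \psi$ for bi-$K_\infty$-invariant $k \in C_c^\infty(G_\infty^0)$. When $\| \psi \|_2 = 1$, the function $\varphi_\lambda(g) = \langle \pi(g) \psi, \psi \rangle$ is bounded, so that $\| \Im \lambda \| \ll 1$ by the Helgason--Johnson theorem \cite[Ch.~IV, Thm.~8.1]{He}.

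\section{Amplification}
\label{secamp}

Here we deduce (\ref{mainbd}) from Propositions \ref{dio}, \ref{count}, \ref{amplifier}, and \ref{small}. Fix $\psi$ as in Theorem \ref{main}, and $x \in \Omega$.

\subsection{The test function at infinity}

The following construction comes from \cite{BrM, Ma}.

\begin{lemma}
\label{arch}
There is a bi-$K_\infty$-invariant $k^0 \in C_c^\infty(G_\infty^0)$ with $| \widehat{k^0}(\lambda) | \ge 1/2$, such that $k = k^0 * (k^0)^*$ is supported in a compact set $B$ independent of $\lambda$ and satisfies
\[
k(g) \ll D(\lambda) (1 + \Lambda(\lambda) d(g))^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $b \in C_c^\infty(\ga)$ with $b \ge 0$ and $\int b = 1$, whose Fourier transform $\widehat{b}$ is nonnegative on $\ga^*$. Put
\[
h(\nu) = \sum_{w \in W_\R} \widehat{b}(w \nu - \Re \lambda).
\]
Then $h(\Re \lambda) \ge 1$. If $b$ is supported in the ball of radius $c$, then $| h(\lambda) - h(\Re \lambda) | \le |W_\R| (e^{c \| \Im \lambda \|} - 1)$, which is at most $1/2$ for a suitable $c$ independent of $\lambda$. The Paley--Wiener theorem provides $k^0$, supported in a fixed compact set, with $\widehat{k^0} = h$.

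For $g \in B$, apply the inversion formula and (\ref{BP}), keeping only the simple factor at $v_0$ with $\| Z_j \|$ largest. This gives
\[
k(g) \ll \int_{\ga^*} h(\nu)^2 u(\nu) \, d\nu, \qquad u(\nu) = D(\nu) (1 + \Lambda(\nu) d(g))^{-1/2}.
\]
The function $u$ is $W_\R$-invariant and satisfies $u(\nu) \ll u(\lambda) (1 + \| \nu - \Re \lambda \|)^{O(1)}$. Since $\widehat{b}$ decays rapidly, the integral is $O(u(\lambda))$.
\end{proof}

\subsection{Counting Hecke returns}

For every $g \in G(\A_f)$ we have
\begin{equation}
\label{fibre}
\# \{ \gamma \in G(F) : x^{-1} \gamma x \in B \times g K_f \} \ll 1.
\end{equation}
Indeed, if $\gamma$ and $\gamma'$ are in this set, then $\gamma^{-1} \gamma'$ lies in the fixed compact set $\Omega (B^{-1} B \times K_f) \Omega^{-1}$, and $G(F)$ is discrete. Let $B_\epsilon = \{ g \in B : d(g) \le \epsilon \}$.

\begin{prop}
\label{returns}
Fix an integer $\kappa \ge 1$. There is $M = M(G,\kappa)$ such that the following holds for every large integer $N$, with $\epsilon = N^{-M}$. There is $\cQ \subset \cP_N$, depending on $x$, with $\# (\cP_N \setminus \cQ) \ll 1$ and
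\[
\sum_{\gamma \in G(F)} \big( 1_{B_\epsilon} \otimes | f f' | \big) (x^{-1} \gamma x) \ll m_v(f) \, m_{v'}(f')
\]
for all distinct $v, v' \in \cQ$ and all $f \in \cH_v^{\le \kappa}$, $f' \in \cH_{v'}^{\le \kappa}$.
\end{prop}

\begin{proof}
For distinct $v, v' \in \cP_N$ and $\| \mu \|, \| \mu' \| \le \kappa$, put
\begin{equation}
\label{Mdef}
\cM(v,v',\mu,\mu') = \{ \gamma \in G(F) : x^{-1} \gamma x \in B_\epsilon \times K_f \mu(\varpi_v) \mu'(\varpi_{v'}) K_f \},
\end{equation}
and let $\cM$ be the union of all these sets. After expanding $f$ and $f'$, the claim becomes
\begin{equation}
\label{Mbd}
\# \cM(v,v',\mu,\mu') \ll q_v^{\| \mu \| - \eta(\mu)} q_{v'}^{\| \mu' \| - \eta(\mu')} \qquad (v, v' \in \cQ).
\end{equation}

Proposition \ref{dio} gives $M$, and a quadratic form whose stabilizer $L$ satisfies $\cM \subset L(F)$. As $L$ is cut out of $G$ by equations of bounded degree, it has $O(1)$ components by B\'ezout's theorem. Hence $\cM$ is covered by $O(1)$ cosets $\gamma_i L^0(F)$ with $\gamma_i \in \cM$. Each $\gamma_i$ lies in $K_v$ for all but at most two $v \in \cP_N$. We obtain $\cQ$ by removing these places, and the $O(1)$ places excluded in Proposition \ref{count}.

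Let $v, v' \in \cQ$ and $\gamma \in \cM(v,v',\mu,\mu')$. Then $\gamma K_v \in \bigcup_i \gamma_i \cL(v,\mu)$, where
\begin{equation}
\label{Ldef}
\cL(v,\mu) = \big( L^0(F_v) K_v \cap K_v \mu(\varpi_v) K_v \big) / K_v.
\end{equation}
By Proposition \ref{count}, $\# \cL(v,\mu) \ll q_v^{2 \| \xi \|_H}$ for some cocharacter $\xi$ of $H$ conjugate to $\mu$. The number $\| \mu \| - 2 \| \xi \|_H \in \frac12 \Z$ is nonnegative by Proposition \ref{small}(i), and is nonzero if $\mu \notin \cE$. It is therefore at least $\eta(\mu)$, so there are $O(q_v^{\| \mu \| - \eta(\mu)})$ possibilities for $\gamma K_v$. The same holds at $v'$. These two cosets determine the coset of $x^{-1} \gamma x$ in $G(\A_f)/K_f$, and (\ref{Mbd}) follows from (\ref{fibre}).
\end{proof}

\subsection{Conclusion}

For $\omega \in C_c(G(\A))$, the value $\pi(\omega) \psi(x)$ is the integral of $\psi(g)$ against $\sum_\gamma \omega(x^{-1} \gamma g)$ over $G(F) \backslash G(\A)$. The Cauchy--Schwarz inequality and unfolding give the pre-trace inequality
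\begin{equation}
\label{pretrace}
| \pi(\omega) \psi(x) |^2 \le \sum_{\gamma \in G(F)} (\omega * \omega^*)(x^{-1} \gamma x).
\end{equation}
Taking $\omega = k^0 \otimes 1_{K_f}$ and using (\ref{fibre}), we get $\psi(x) \ll D(\lambda)^{1/2}$. We may therefore assume that $\Lambda = \Lambda(\lambda)$ is large.

Let $\kappa$ and $\tau_v$ be given by Proposition \ref{amplifier}, and let $M$ be given by Proposition \ref{returns}. Set
\[
N = \lfloor \Lambda^{1/(4\kappa + M + 2)} \rfloor, \qquad \epsilon = N^{-M}, \qquad \cT = \sum_{v \in \cQ} \tau_v.
\]
We have $\cT(\psi) \ge \# \cQ \gg N / \log N$. Applying (\ref{pretrace}) to $\omega = k^0 \otimes \cT$ gives
\[
(\# \cQ)^2 | \psi(x) |^2 \ll \sum_{v, v' \in \cQ} \sum_{\gamma \in G(F)} \big| (k \otimes \tau_v \tau_{v'}^*)(x^{-1} \gamma x) \big|.
\]

Fix $v$ and $v'$, and consider first the $\gamma$ with $(x^{-1} \gamma x)_\infty \in B_\epsilon$. We use $k \ll D(\lambda)$ and Proposition \ref{returns}. If $v \neq v'$, these terms contribute
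\[
\ll D(\lambda) \, m_v(\tau_v) \, m_{v'}(\tau_{v'}) \ll D(\lambda) N^{-1}.
\]
If $v = v'$, they contribute $\ll D(\lambda) m_v(\tau_v \tau_v^*) \ll D(\lambda)$, as we see by taking $f'$ to be the identity at another place of $\cQ$.

For the remaining $\gamma$ we have $k \ll D(\lambda) (\Lambda \epsilon)^{-1/2}$. By (\ref{fibre}), they contribute
\[
\ll D(\lambda) (\Lambda \epsilon)^{-1/2} \| \tau_v \|_1 \| \tau_{v'} \|_1 \ll D(\lambda) \Lambda^{-1/2} N^{M/2 + 2\kappa} \le D(\lambda) N^{-1}.
\]
Summing over $v$ and $v'$, we obtain
\[
| \psi(x) |^2 \ll D(\lambda) \Big( \frac{1}{\# \cQ} + \frac1N \Big) \ll D(\lambda) \frac{\log N}{N}.
\]
This proves (\ref{mainbd}) with $\delta_0 = 1/(3(4\kappa + M + 2))$. \qed

\section{Diophantine approximation}
\label{secdio}

Let $\Sym$ denote the space of symmetric matrices of size $\dim G$, on which $G$ acts on the right by $Q[g] = \Ad(g)^t Q \Ad(g)$. Then $\Sym(\cO)$ is a lattice in the real vector space $\Sym(F_\infty)$. Let $s$ be its rank, and let $| \cdot |$ be the sup norm with respect to a $\Z$-basis of it. Recall that $\cM$ is the union of the sets (\ref{Mdef}).

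\begin{prop}
\label{dio}
Let $M = (8\kappa + 1)(s+1)$ and $\epsilon = N^{-M}$. If $N$ is large, there is $Q \in \Sym(\cO)$, positive definite at $v_0$, such that $|Q| \le N^M$ and $Q[\gamma] = Q$ for all $\gamma \in \cM$.
\end{prop}

\begin{proof}
Fix $Q_0 \in \Sym(F_\infty)$ whose component at $v_0$ is positive definite and $K_0$-invariant, and whose other components vanish. The Cartan decomposition shows that $| Q_0[g] - Q_0 | \ll d(g)$ for $g \in B$. Put $Q_x = Q_0[x_\infty^{-1}]$. As $x$ lies in a fixed compact set,
\[
| Q_x[\gamma] - Q_x | \ll \epsilon \qquad (\gamma \in \cM).
\]

Let $X = N^{8\kappa + 1}$. By Dirichlet's approximation theorem, there are an integer $1 \le a \le X^s$ and $Q \in \Sym(\cO)$ with
\[
| Q - a Q_x | \le X^{-1}.
\]
The $v_0$-component of $Q_x$ lies in a fixed compact set of positive definite matrices. For large $N$, it follows that $Q$ is positive definite at $v_0$, and that $|Q| \le X^{s+1} = N^M$.

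Let $\gamma \in \cM(v,v',\mu,\mu')$. At the places in $S$, $\gamma$ lies in a fixed compact set. In particular,
\[
| Q[\gamma] - Q | \ll X^{-1} + a \epsilon \ll X^{-1}.
\]
The weights of $\mu$ and $\mu'$ on $\g$ are at most $2\kappa$ in absolute value. Hence $b \Ad(\gamma)$ has entries in $\cO$, where $b = b_0 (q_v q_{v'})^{2\kappa} \ll N^{4\kappa}$ and $b_0$ is a fixed positive integer accounting for $S$. Now $b^2 (Q[\gamma] - Q)$ is an element of $\Sym(\cO)$ of norm $O(N^{8\kappa} X^{-1}) = O(N^{-1})$, and so it is zero.
\end{proof}

\section{Counting cosets}
\label{seccount}

Let $Q \in \Sym(\cO)$ be positive definite at $v_0$, with $|Q| \le N^M$ and $N$ large. Let $L < G$ be its stabilizer, and define $\cL(v,\mu)$ by (\ref{Ldef}).

\begin{prop}
\label{count}
The following holds for all but $O(1)$ places $v \in \cP_N$. If $\mu \in X_*$ and $\cL(v,\mu)$ is nonempty, then $\# \cL(v,\mu) \ll q_v^{2 \| \xi \|_H}$ for some cocharacter $\xi$ of $H$ that is $G(\C)$-conjugate to $\mu$. The implied constants do not depend on $Q$.
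\end{prop}

\subsection{Background on reductive group schemes}
\label{secschemes}

A group scheme over $\cO_v$ is reductive if it is smooth and affine with connected reductive fibers. We need three standard facts.

\begin{enumerate}[(R1)]

\item If $\gL / \cO_v$ is smooth and affine, and the identity components of its fibers are reductive, then these components form a reductive group scheme that is open and closed in $\gL$ \cite[Prop.~3.1.3]{Co}.

\item If $\gL / \cO_v$ is reductive, its maximal split tori are conjugate under $\gL(\cO_v)$ \cite[XXVI, 6.16]{SGA3}.

\item If $\gL / \cO_v$ is reductive with maximal split torus $\gA$, then $\gL(F_v)$ is the union of the double cosets $\gL(\cO_v) \xi(\varpi_v) \gL(\cO_v)$ with $\xi \in X_*(\gA)$. Two of these coincide exactly when the cocharacters are conjugate under the relative Weyl group \cite[3.3.3, 3.8.1]{Ti}.

\end{enumerate}

We also recall the usual bound for the size of a double coset, with a proof to make its uniformity clear.

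\begin{lemma}
\label{volume}
Let $\gL / \cO_v$ be reductive, $K_L = \gL(\cO_v)$, and $\xi$ a cocharacter of $\gL$. Then $\# (K_L \xi(\varpi_v) K_L / K_L) \ll q_v^{2 \| \xi \|_{\gL}}$, with a constant depending only on the dimension of $\gL$.
\end{lemma}

\begin{proof}
Put $a = \xi(\varpi_v)$. We must bound the index of $I = K_L \cap a K_L a^{-1}$ in $K_L$. Let $\gU$ and $\gP$ be the unipotent and parabolic subgroups of $\gL$ corresponding to the positive and the nonpositive weights of $\xi$. Multiplication $\gU \times \gP \to \gL$ is an open immersion \cite[Thm.~4.1.7]{Co}, so $C = \gU(\cO_v) \gP(\cO_v)$ is the full preimage in $K_L$ of $\gU(k_v) \gP(k_v)$. The latter set is a translate of the largest of the boundedly many Bruhat cells of $\gL(k_v)$ relative to $\gP$. Thus $C$ has measure $\gg 1$ in $K_L$.

The group $I$ contains $\gP(\cO_v)$ and $a \gU(\cO_v) a^{-1}$, and the second of these has index $q_v^{2 \| \xi \|_{\gL}}$ in $\gU(\cO_v)$. So $C$ is covered by $q_v^{2 \| \xi \|_{\gL}}$ cosets of $I$, which proves the lemma.
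\end{proof}

\subsection{Good reduction of the stabilizer}

\begin{lemma}
\label{good}
For all but $O(1)$ places $v \in \cP_N$, the schematic closure $\gL$ of $L^0_{F_v}$ in $\gG_{\cO_v}$ is reductive.
\end{lemma}

\begin{proof}
Let $P$ and $J$ be symmetric matrices over any field, and let $e = \dim \ker P$. In a basis that extends a basis of $\ker P$, we have $P = 0 \oplus P'$ with $P'$ invertible, and
\[
\det(P + zJ) = z^e \det(J|_{\ker P}) \det P' + O(z^{e+1}).
\]
So this polynomial vanishes at $z = 0$ to order at least $e$, with equality exactly when the form $J$ is nondegenerate on $\ker P$.

Now let $J$ be the matrix of the Killing form of $\g$, and let $\Phi$ be the matrix of the linear map
\[
\g \to \Sym, \qquad Z \mapsto \ad(Z)^t Q + Q \ad(Z).
\]
Both have entries in $\cO$. Put $P = \Phi^t \Phi$ and $\ell = \dim L$. Over $F \subset \R$ we have $\ker P = \ker \Phi = \Lie L$. The Killing form is negative definite on this space, because its elements act faithfully on $\g$ by operators that are skew for the positive definite form $Q$. Hence the coefficient $c \in \cO$ of $z^\ell$ in $\det(P + zJ)$ is nonzero. Its norm is at most $N^{O(1)}$, so only $O(1)$ places of $\cP_N$ divide it.

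Suppose that $v \nmid c$, and denote reduction modulo $v$ by a bar. Rank cannot increase under reduction, and so
\[
\ell \le \dim \ker \overline{\Phi} \le \dim \ker \overline{P} \le \operatorname{ord}_{z=0} \det(\overline{P} + z \overline{J}) = \ell.
\]
Equality holds throughout. Therefore $\ker \overline{\Phi}$ has dimension $\ell$, and the Killing form is nondegenerate on it.

The group scheme $\gL$ is flat, so its special fiber has dimension $\ell$. It fixes $Q$, so the Lie algebra of this fiber is contained in $\ker \overline{\Phi}$. It follows that the Lie algebra equals $\ker \overline{\Phi}$ and that $\gL$ is smooth.

Let $U$ be the unipotent radical of either geometric fiber of $\gL$. It acts trivially on the composition factors of $\Lie \gG$ as a representation of that fiber. Hence $\Lie U$ is orthogonal, under the Killing form, to the Lie algebra of the fiber. By nondegeneracy, $U$ is trivial. Finally, $\gL$ is the closure of a connected scheme and so is connected. The lemma follows from (R1).
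\end{proof}

\subsection{Proof of Proposition \ref{count}}

Take $v$ and $\gL$ as in Lemma \ref{good}, so that $K_L = \gL(\cO_v) \subset K_v$. Let $\gA$ be a maximal split torus of $\gL$. By (R3), $\cL(v,\mu)$ is covered by the sets $K_L \zeta(\varpi_v) K_L / K_L$, where $\zeta \in X_*(\gA)$ satisfies $\zeta(\varpi_v) \in K_v \mu(\varpi_v) K_v$. By (R2), some $y \in K_v$ conjugates $\gA$ into $\gT$. By (R3) for $\gG$, the condition on $\zeta$ then says that $y \zeta y^{-1} \in W \mu$. There are at most $|W|$ such $\zeta$, and Lemma \ref{volume} gives
\[
\# \cL(v,\mu) \ll q_v^{2 \| \zeta \|_{L^0}}
\]
for one of them.

Use the embedding $F_v \to \C$ to regard $\zeta$ as a cocharacter of $L^0_\C$. It is $G(\C)$-conjugate to $\mu$. Since $Q$ is definite and $\Ad$ is a finite morphism, $L(\R)$ is compact. Its identity component is therefore conjugate to a subgroup of $K_0$. Taking Zariski closures, we find $g \in G(\R)$ with $g L^0_\C g^{-1} \subset H$. The cocharacter $\xi = g \zeta g^{-1}$ of $H$ is conjugate to $\mu$, and the inclusion of Lie algebras gives $\| \zeta \|_{L^0} \le \| \xi \|_H$. \qed

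\section{Constructing an amplifier}
\label{sechecke}

\begin{prop}
\label{amplifier}
Assume \WS. There is an integer $\kappa = \kappa(G) \ge 1$ such that for every Hecke--Maass form $\psi$ and every $v \in \cP$, there is $\tau_v \in \cH_v$ with the following properties:
\begin{enumerate}[(i)]
\item $\tau_v(\psi) \ge 1$.
\item $\tau_v$ and $\tau_v \tau_v^*$ lie in $\cH_v^{\le \kappa}$, and $\| \tau_v \|_1 \ll q_v^\kappa$.
\item $m_v(\tau_v) \ll q_v^{-1/2}$ and $m_v(\tau_v \tau_v^*) \ll 1$.
\end{enumerate}
\end{prop}

\subsection{Background on the Satake transform}

We write the inverse of the Satake isomorphism as $\C[X_*]^W \to \cH_v$, $R \mapsto R_v$. It carries the involution $\sum c_\mu e^\mu \mapsto \sum \overline{c_\mu} e^{-\mu}$ to $f \mapsto f^*$. The homomorphism $R \mapsto R_v(\psi)$ is evaluation at a point $t_v$ of the dual torus.

For dominant $\mu \in X_*$, let $\chi_\mu \in \C[X_*]^W$ be the irreducible character of the dual group with highest weight $\mu$. The Lusztig--Kato formula \cite{Ka, Lus} (see also \cite[\S 4]{Gr}) states that
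\begin{equation}
\label{LK}
(\chi_\mu)_v = \tau(v,\mu) + \sum_{\nu < \mu} K_{\mu \nu}(q_v^{-1}) \, \tau(v,\nu).
\end{equation}
Here $\nu$ runs over the finitely many dominant cocharacters below $\mu$, and the $K_{\mu \nu}$ are polynomials without constant term that depend only on the root datum.

We draw two conclusions. First, for a fixed $R \in \C[X_*]^W$, the element $R_v$ is a combination of the $\tau(v,\nu)$, with $\nu$ in a finite set independent of $v$ and with coefficients $O(1)$. Secondly,
\begin{equation}
\label{generic}
m_v( (\chi_\mu)_v ) \ll_\mu q_v^{-1/2} \qquad \text{if } \mu \notin \cE.
\end{equation}

\subsection{Proof of Proposition \ref{amplifier}}

Let $\rho^\vee$ be half the sum of the positive coroots. By Proposition \ref{small}(ii), $\cE$ lies in finitely many hyperplanes through the origin. Fix a dominant $\mu \in X_*$ so far from these, and from the walls, that $j\mu + w \rho^\vee - \rho^\vee$ is dominant and outside $\cE$ for all $j \ge 1$ and $w \in W$. For $1 \le j \le |W|$, put
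\begin{equation}
\label{power}
R_j = \sum_{w \in W} e^{j w \mu} = \sum_{w \in W} \sgn(w) \chi_{j\mu + w \rho^\vee - \rho^\vee}.
\end{equation}
To check the second equality, multiply by the Weyl denominator; both sides become $\sum_{u, w \in W} \sgn(uw) e^{u(j\mu + w \rho^\vee)}$.

The numbers $p_j = R_j(t_v)$ are the power sums of the $|W|$ numbers $e^{w\mu}(t_v)$. These numbers have product $1$, since $\sum_w w\mu = 0$ for semisimple $G$. Their elementary symmetric functions $e_i$ satisfy Newton's identities
\[
i e_i = \sum_{j=1}^i (-1)^{j-1} e_{i-j} p_j.
\]
If we had $|p_j| < 1$ for all $j \le |W|$, induction would give $|e_i| < 1$ for $1 \le i \le |W|$, whereas $e_{|W|} = 1$. So $|p_j| \ge 1$ for some $j \le |W|$, and we set
\[
\tau_v = \frac{\overline{p_j}}{|p_j|} (R_j)_v.
\]

This gives (i). Our first conclusion from (\ref{LK}), applied to the finitely many elements $R_j$ and $R_j R_j^*$, gives $\kappa$ and the bound $m_v(\tau_v \tau_v^*) \ll 1$. It also gives $\| \tau_v \|_1 \ll q_v^\kappa$, as $\| \tau(v,\nu) \|_1 \ll q_v^{\| \nu \|}$ by Lemma \ref{volume}. The bound $m_v(\tau_v) \ll q_v^{-1/2}$ follows from (\ref{generic}) and (\ref{power}). \qed

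\section{The cocharacter inequality}
\label{secsmall}

This section concerns only the real group $G_{v_0}$.

\begin{prop}
\label{small}
Suppose that $G_{v_0}$ is quasi-split.
\begin{enumerate}[(i)]
\item Every cocharacter $\xi$ of $H$ satisfies $2 \| \xi \|_H \le \| \xi \|$.
\item If \WS\ holds, then $\cE$ is contained in finitely many proper subspaces of $X_* \otimes \R$.
\end{enumerate}
\end{prop}

After replacing $T_\C$ by a conjugate, we may assume that it contains a maximal torus $T_H$ of $H$. Let $W_H$ be the Weyl group of $H$, and let $\rho$ and $\rho_H$ be the half sums of positive roots of $G_\C$ and $H$. For $\xi \in X_*(T_H)$ we have $\| \xi \|_H = \max_{w \in W_H} \langle w \rho_H, \xi \rangle$.

\subsection{Proof of the inequality}

Let $V$ be the irreducible representation of $G_\C$ with highest weight $4\rho$. We claim that $V^H \neq 0$. This is a case of the Cartan--Helgason theorem, and may be seen directly as follows. Let $\gn$ be the nilradical of a Borel subalgebra defined over $\R$, and let $y$ be a nonzero real vector in the line $\bigwedge^{\dim \gn} \gn \subset \bigwedge^{\dim \gn} \g_\R$. Then $y \otimes y$ is a highest weight vector of weight $4\rho$, so it generates a copy of $V$. The vector $\int_{K_0} ky \otimes ky \, dk \in V$ is fixed by $K_0$, and hence by $H$. It is nonzero because its contraction with a Euclidean inner product is positive.

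Write $[\alpha] = e^{-2\alpha} + e^{-\alpha} + 1 + e^\alpha + e^{2\alpha}$. By the Weyl character and denominator formulas, the character of $V$ is
\[
\chi_V = \prod_{\alpha > 0} \frac{e^{5\alpha/2} - e^{-5\alpha/2}}{e^{\alpha/2} - e^{-\alpha/2}} = \prod_{\alpha > 0} [\alpha].
\]
The restrictions to $T_H$ of the pairs of roots $\pm \alpha$ include every pair of roots of $H$. Remove one copy of each of these, and call the remaining restrictions $\pm \beta_1, \ldots, \pm \beta_m$. Put $R = \prod_i [\beta_i]$. The denominator formula for $H$ now gives
\[
\chi_V|_{T_H} \cdot \sum_{w \in W_H} \sgn(w) e^{w \rho_H} = R \cdot \sum_{w \in W_H} \sgn(w) e^{5 w \rho_H}.
\]
The coefficient of $e^{\rho_H}$ on the left is $\dim V^H$, which is nonzero. Hence $\rho_H - 5 w \rho_H$ is an exponent of $R$ for some $w \in W_H$. In other words,
\[
5 w \rho_H - \rho_H = \sum_i n_i \beta_i \qquad \text{with } |n_i| \le 2.
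\]

Any cocharacter of $H$ is $H$-conjugate to some $\xi \in X_*(T_H)$ with $\langle w \rho_H, \xi \rangle = \| \xi \|_H$. For such a $\xi$,
\[
4 \| \xi \|_H \le \langle 5 w \rho_H - \rho_H, \xi \rangle \le 2 \sum_i | \langle \beta_i, \xi \rangle | = 4 ( \| \xi \| - \| \xi \|_H ).
\]
This proves (i). \qed

\subsection{The case of equality}

Elements of $X_*$ that are conjugate under $G(\C)$ are conjugate under $W$. So
\[
\cE = W \cdot \{ \xi \in X_*(T_H) : \| \xi \| = 2 \| \xi \|_H \},
\]
and (ii) is clear if $T_H \neq T_\C$. Suppose that $T_H = T_\C$. Each closed Weyl chamber of $G_\C$ determines positive systems for both $G_\C$ and $H$, and on this chamber
\[
\| \xi \| - 2 \| \xi \|_H = \langle \rho - 2 \rho_H, \xi \rangle.
\]
It is therefore enough to show that if $\rho = 2 \rho_H$ for some chamber, then \WS\ fails.

Assume that $\rho = 2 \rho_H$. Every simple root $\gamma$ of $H$ then has $\langle \rho, \gamma^\vee \rangle = 2$. That is:

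\medskip
\noindent
$(\star)$ The coroot of a simple root of $H$ has height $2$ among the coroots of $G_\C$.
\medskip

In particular, no simple root of $G_\C$ is a root of $H$. The Cartan involution $\theta$ fixes $T_\C$ pointwise and has fixed algebra $\Lie H$, so it acts by $-1$ on every simple root space. It follows that the roots of $H$ are exactly the roots of even height.

Let $\alpha$ and $\beta$ be adjacent simple roots with $| \beta |^2 = p | \alpha |^2$ and $p \ge 1$. Then $\alpha + \beta = s_\beta(\alpha)$ has height $2$, so it is a simple root of $H$. Its coroot is $\alpha^\vee + p \beta^\vee$, and $(\star)$ gives $p = 1$. The Dynkin diagram is therefore simply laced.

Suppose that a node $\alpha_0$ has three neighbors $\alpha_1, \alpha_2, \alpha_3$. Then $\alpha_0 + \alpha_1 + \alpha_2 + \alpha_3$ is a root of height $4$. It is not a sum of two roots of height $2$, as both would involve $\alpha_0$. It is thus a simple root of $H$, contradicting $(\star)$.

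Every simple factor of $\g_\C$ is therefore some $\mathfrak{sl}_l$, and $\theta$ acts on it as conjugation by $\operatorname{diag}(1, -1, 1, \ldots)$. Moreover $\rho = 2 \rho_H$ lies in the root lattice, and its component in this factor is $(\frac{l-1}{2}, \frac{l-3}{2}, \ldots, \frac{1-l}{2})$. So $l = 2k+1$ is odd, and the real form with this Cartan involution is $\mathfrak{su}(k+1,k)$. Hence \WS\ fails. This proves (ii), and completes the proof of Theorem \ref{main}. \qed

\end{document}
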